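\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Sharp conditions for the existence of mild solutions to the stochastic heat equation with one-sided Lipschitz drift on an unbounded spatial domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic heat equation on $\R^d$ with a continuous one-sided Lipschitz drift, a Lipschitz noise coefficient, and a spatially homogeneous noise. Mild solutions are shown to be unique under Dalang's condition alone. They exist for all such coefficients, however fast the drift grows, if and only if the noise satisfies a logarithmic condition of Dudley--Fernique type, which is weaker than the strong Dalang condition. If the drift has polynomial growth, then Dalang's condition is enough for existence, and in dimensions $d\geq3$ no other drift has this property. The existence proofs combine a Kato inequality for rough noise with an $L^1$ bound on the drift. The non-existence proofs use optimal stopping and a change of measure.
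\end{abstract}

\section{Introduction}

We determine when the equation
\begin{equation}\label{eq:SPDE}
\begin{cases}
\dfrac{\partial u}{\partial t}(t,x)=\dfrac12\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot W(t,x), & t>0,\ x\in\R^d,\\[2mm]
u(0,x)=u_0(x)
\end{cases}
\end{equation}
has a unique mild solution. Here $\sigma$ is Lipschitz, and $f$ is a continuous function such that
\begin{equation}\label{eq:half}
f(u_2)-f(u_1)\leq\kappa(u_2-u_1)\qquad\text{whenever }u_1<u_2.
\end{equation}
Three examples to keep in mind are $u-u^3$, $-\sinh u$ and $-\exp(e^u)$. The Gaussian noise $\dot W$ is white in time and homogeneous in space, with spectral measure $\mu$. With $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, the mild form of \eqref{eq:SPDE} is (see \cite{walsh,dalang})
\begin{align}\label{eq:mild}
u(t,x)={}&\int_{\R^d}G(t,x-y)u_0(y)dy+\int_0^t\!\int_{\R^d}G(t-s,x-y)f(u(s,y))dyds\nonumber\\
&+\int_0^t\!\int_{\R^d}G(t-s,x-y)\sigma(u(s,y))W(dyds).
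\end{align}

For Lipschitz $f$, Dalang \cite{dalang} solved \eqref{eq:mild} under the condition
\begin{equation}\label{eq:Dalang}
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty,
\end{equation}
which is necessary even when $f=0$ and $\sigma=1$. Dissipative drifts of polynomial growth were treated on the whole space by Iwata \cite{iwata}, Brze\'zniak and Peszat \cite{bp}, and Manthey and Zausinger \cite{mz}, for noises regular enough to give continuous solutions. On bounded domains we mention Cerrai \cite{cerrai}, and also Marinelli and Scarpa \cite{ms}, who do not restrict the rate of growth but take Hilbert--Schmidt noise.

The closest earlier result is due to Salins \cite{salins}. He proved existence for \eqref{eq:mild} under \eqref{eq:half} and the two further hypotheses
\begin{equation}\label{eq:old}
|f(u)|\leq Ke^{K|u|^\nu},\qquad \int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^{2(1-\eta)}}<\infty\quad\text{for some }K,\nu,\eta>0,
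\end{equation}
with uniqueness among solutions for which $\sigma(u)$ has bounded moments of a sufficiently high order. The second hypothesis is called the strong Dalang condition. His theorem underlies the later papers \cite{st,at}. In particular, Ashkarian and Tindel \cite{at} extend it to initial data of polynomial growth when $\sigma$ is bounded, still under the strong Dalang condition and a growth condition on $f$. A separate line of work \cite{sz,salins2,ch23} concerns drifts that push outward slightly faster than linearly. Those drifts violate \eqref{eq:half} and are not considered here.

It is natural to ask whether both hypotheses in \eqref{eq:old} can be deleted, leaving only \eqref{eq:half} and \eqref{eq:Dalang}. We show that this is so for uniqueness, and for existence when $d=1$. For existence when $d\geq2$, either hypothesis can be deleted, but not both. The growth condition can be deleted exactly when $\mu$ satisfies the logarithmic condition \eqref{eq:F} below. The strong Dalang condition can be deleted when $f$ has polynomial growth, and for $d\geq3$ only then. Thus $u-u^3$ is admissible for every noise satisfying \eqref{eq:Dalang}, and $-\exp(e^u)$ is admissible for every noise considered in \cite{salins}. On the other hand, in every dimension $d\geq2$ there is a noise satisfying \eqref{eq:Dalang} for which $-\sinh u$ is not admissible. For $d=2$ we do not identify the exact class of drifts that are admissible for all noises; see the end of Section \ref{S:main}.

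Under \eqref{eq:Dalang} alone, stochastic convolutions can be locally unbounded, so the pathwise method of \cite{salins} is not available. Our first tool is instead an inequality of Kato type \cite{kato} for the expectation of $w^+$, where $w$ is a difference of solutions. Its use follows the deterministic $L^1$ theory of Brezis and Strauss \cite{bs}. Applying It\^o's formula to positive parts is a classical route to comparison theorems \cite{dp}. Comparison under \eqref{eq:Dalang} for $f=0$ is proved in \cite{ch19}, and $L^1$ contraction in expectation for space-time white noise appears in \cite{szz}. The version we need allows drifts that are merely integrable.

The second tool addresses the difficulty caused by fast growth: a bound on $u$ no longer makes $f(u)$ integrable against the heat kernel. We compare $u$ with a solution of the driftless equation that is reset to zero whenever it becomes large in a given ball. The Kato inequality then bounds $\E\iint|f(u)|$ over that ball in terms of $u$ and the expected number of resets. The local bounds on $u$ use an idea from \cite{salins}, namely to take a weighted supremum inside the expectation and a supremum over the center of the weight outside. As in \cite{at}, we penalize distant centers.

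Section \ref{S:main} states the results and Section \ref{S:spaces} introduces the function spaces. Section \ref{S:Kato} contains the Kato inequality, Section \ref{S:max} a maximal inequality, and Section \ref{S:approx} the a priori bounds. Existence and uniqueness are proved in Section \ref{S:exist}, and non-existence in Section \ref{S:non}.

\section{Assumptions and main results}\label{S:main}

We work on a filtered probability space $(\Omega,\F,\F_t,\Pro)$ satisfying the usual conditions. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{assumption}\label{A:noise}
The spatial covariance $\Lambda$ of $\dot W$ is a nonnegative, nonnegative definite, tempered measure. That is, $W$ is a cylindrical $\F_t$-Wiener process on the completion $\HH$ of the Schwartz space under
\[
\langle\varphi,\psi\rangle_\HH=\int_{\R^d}\varphi\,(\Lambda*\psi)\,dx=\int_{\R^d}\hat\varphi\,\overline{\hat\psi}\,d\mu .
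\]
The spectral measure $\mu$ satisfies \eqref{eq:Dalang}.
\end{assumption}

\begin{assumption}\label{A:sigma}
The function $\sigma:\R\to\R$ is Lipschitz with constant $L$.
\end{assumption}

\begin{assumption}\label{A:f}
The function $f:\R\to\R$ is continuous and satisfies \eqref{eq:half} for some $\kappa\geq0$.
\end{assumption}

\begin{assumption}\label{A:init}
The field $u_0$ is $\F_0$-measurable. Almost surely, there is a (random) $N$ such that $|u_0(x)|\leq Ne^{N|x|}$ for all $x$.
\end{assumption}

\begin{definition}\label{D:sol}
A predictable random field $u$ is a mild solution on $[0,T]$ if, for some $T'>T$,
\begin{equation}\label{eq:class}
\int_0^T\!\int_{\R^d}G(T'-s,y)\big(|f(u(s,y))|+\sigma(u(s,y))^2\big)dyds<\infty\quad\text{a.s.},
\end{equation}
and \eqref{eq:mild} holds a.s.\ for almost every $(t,x)\in[0,T]\times\R^d$. It is a mild solution if this is so for every $T$.
\end{definition}

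Condition \eqref{eq:class} involves no moments. For $f$, it follows from the absolute convergence of the drift integral in \eqref{eq:mild} at the single point $(T',0)$. In particular, the definition covers the uniqueness class of \cite{salins}.

Our condition on the noise is of the Dudley--Fernique type familiar from the continuity theory of Gaussian processes \cite{lt}. For $n\geq0$ set
\[
R_n=2^{2^n},\qquad s_n^2=\int_{R_n\leq|\xi|<R_{n+1}}\frac{\mu(d\xi)}{|\xi|^2}.
\]
Dalang's condition says that $\sum s_n^2<\infty$. We consider the condition
\begin{equation}\label{eq:F}
\sum_{n\geq0}2^{n/2}s_n<\infty.
\end{equation}
It always holds when $d=1$ (Lemma \ref{L:F}). By the Cauchy--Schwarz inequality, it also holds if $\int\log^{1+\epsilon}(2+|\xi|)(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ for some $\epsilon>0$, and hence under the strong Dalang condition. If $\mu$ has a density comparable to $|\xi|^{2-d}(\log|\xi|)^{-\alpha}$ at infinity, then \eqref{eq:Dalang} means $\alpha>1$ and \eqref{eq:F} means $\alpha>2$, while the strong Dalang condition fails for every $\alpha$.

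\begin{theorem}\label{T:main}
Let Assumptions \ref{A:noise}--\ref{A:init} hold.
\begin{enumerate}
\item Any two mild solutions on $[0,T]$ agree almost everywhere. Consequently they agree a.s.\ at each $(t,x)$ where both satisfy \eqref{eq:mild}.
\item If \eqref{eq:F} holds, then there is a mild solution, and it is continuous on $(0,\infty)\times\R^d$. If moreover
\begin{equation}\label{eq:u0}
\sup_x e^{-a|x|}\Big\|\sup_{|y-x|\leq1}|u_0(y)|\Big\|_p<\infty\quad\text{for some }a\geq0,\ p\geq2,
\end{equation}
then for every $T>0$,
\begin{equation}\label{eq:bounds}
\sup_xe^{-a|x|}\bigg(\Big\|\sup_{t\leq T,\,|y-x|\leq1}|u(t,y)|\Big\|_p+\E\int_0^T\!\!\int_{|y-x|\leq1}|f(u(t,y))|dydt\bigg)<\infty.
\end{equation}
\item If $|f(u)|\leq K(1+|u|^\nu)$ for some $K,\nu\geq1$, then there is a mild solution. If $|u_0|$ is bounded by a constant, then $\sup_{t\leq T,\,x}\|u(t,x)\|_p<\infty$ for all $p$ and $T$.
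\end{enumerate}
The solutions in parts 2 and 3 satisfy \eqref{eq:mild} at every $(t,x)$ with $t>0$.
\end{theorem}

The initial data of \cite{salins} satisfy \eqref{eq:u0} with $a=0$. Summing \eqref{eq:bounds} over a covering by unit balls then gives
\[
\sup_{x_0}\E\Big|\sup_{t\leq T}\sup_x\frac{|u(t,x)|}{1+|x-x_0|^\theta}\Big|^p<\infty\qquad\text{whenever }\theta p>d.
\]
Thus Theorem \ref{T:main} contains the main theorem of \cite{salins}. The next two results show that its hypotheses are sharp.

\begin{theorem}\label{T:noise}
Suppose that Assumption \ref{A:noise} holds and \eqref{eq:F} fails. Then there is a smooth non-increasing $f$ such that \eqref{eq:SPDE} with $\sigma\equiv1$ and $u_0\equiv0$ has no mild solution on any interval $[0,T]$.
\end{theorem}

\begin{theorem}\label{T:drift}
Let $\gamma=1$ if $d\geq3$, and $\gamma=2$ if $d=2$. Suppose that $f$ satisfies Assumption \ref{A:f} and
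\begin{equation}\label{eq:fast}
\limsup_{|r|\to\infty}\frac{\log|f(r)|}{(\log|r|)^\gamma}=\infty.
\end{equation}
Then there are a noise satisfying Assumption \ref{A:noise} and a constant $u_0\in\{-1,1\}$ such that \eqref{eq:SPDE} with $\sigma(u)=u$ has no mild solution on any interval $[0,T]$.
\end{theorem}

\begin{corollary}
Let the data range over those allowed by Assumptions \ref{A:noise}--\ref{A:init}. A given noise yields a unique mild solution for all $f,\sigma,u_0$ if and only if it satisfies \eqref{eq:F}. For $d\geq3$, a given drift yields a unique mild solution for all $W,\sigma,u_0$ if and only if it has polynomial growth. For $d=1$, every drift does.
\end{corollary}

When $d=2$ and \eqref{eq:F} fails, Theorems \ref{T:main} and \ref{T:drift} leave open the drifts that grow faster than polynomially but no faster than $\exp(K\log^2|u|)$.

\section{Function spaces}\label{S:spaces}

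Let $P_t\varphi=G(t,\cdot)*\varphi$ and
\[
\G b(t)=\int_0^tP_{t-s}b(s)ds,\qquad \I g(t,x)=\int_0^t\!\int_{\R^d}G(t-s,x-y)g(s,y)W(dyds).
\]
Then \eqref{eq:mild} reads $u=Pu_0+\G f(u)+\I\sigma(u)$. The sign $\iint$ denotes integration over $[0,T]\times\R^d$, and constants $C$ may change from line to line. Put
\[
k(r)=\int G(r,z)\Lambda(dz)=\int e^{-r|\xi|^2/2}\mu(d\xi),\qquad h(t)=\int_0^tk(r)dr .
\]
The function $k$ is non-increasing, $\|G(r,\cdot)\|_\HH^2=k(2r)$, and $h(t)$ is comparable to $\int\min(t,|\xi|^{-2})d\mu<\infty$. Since $\Lambda\geq0$, the $\HH$ norm of a function is at most that of any pointwise majorant of its absolute value. From $P_r\Lambda\leq k(r)$ and $2|g(y)g(y')|\leq g(y)^2+g(y')^2$ we obtain
\begin{equation}\label{eq:key}
\big\|G(r,x-\cdot)|g|\big\|_\HH^2\leq k(r)P_r(g^2)(x).
\end{equation}
The Burkholder and Minkowski inequalities then give, for $p\geq2$ and with $C_2=1$,
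\begin{equation}\label{eq:BDG}
\|\I g(t,x)\|_p^2\leq C_p\int_0^tk(t-s)P_{t-s}\big[\|g(s,\cdot)\|_p^2\big](x)ds.
\end{equation}

\begin{lemma}\label{L:F}
Condition \eqref{eq:F} is equivalent to $\sum_n2^{n/2}h(1/R_n)^{1/2}<\infty$. It holds when $d=1$.
\end{lemma}

\begin{proof}
One direction follows from $s_n^2\leq Ch(1/R_n)$. For the other, split the integral of $\min(1/R_n,|\xi|^{-2})$ at $|\xi|=R_{n-2}=R_n^{1/4}$, and use $\mu(|\xi|<R)\leq CR^2$. This gives $h(1/R_n)^{1/2}\leq CR_n^{-1/4}+C\sum_{m\geq n-2}s_m$. Multiply by $2^{n/2}$ and sum. Finally, $k(r)\leq r^{-d/2}k(1)$ for $r\leq1$, so $h(t)\leq C\sqrt t$ when $d=1$.
\end{proof}

\subsection{Gaussian weights}

Fix $T'>T>0$ and let $\rho(t,x)=G(T'-t,x)$. Then $P_{t-s}\rho(t)=\rho(s)$ for $s\leq t\leq T$. Let $\LL^q$ be the space of predictable fields with $\|g\|_{\LL^q}^q=\E\iint\rho|g|^q<\infty$. By Fubini's theorem and \eqref{eq:BDG}, for $\lambda\geq0$,
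\begin{equation}\label{eq:Lq}
\|\G b\|_{\LL^1}\leq T\|b\|_{\LL^1},\qquad
\|e^{-\lambda t}\I g\|_{\LL^2}^2\leq\Big(\int_0^Te^{-2\lambda r}k(r)dr\Big)\|e^{-\lambda t}g\|_{\LL^2}^2 .
\end{equation}
By stopping, $\G b$ and $\I g$ are defined almost everywhere as soon as $\iint\rho(|b|+g^2)<\infty$ a.s. They depend only on the a.e.\ classes of $b$ and $g$.

\subsection{Exponential weights}

Fix $a\geq0$ and $p\geq2$, and let $A=a+1$. Define
\[
g^*(x)=\operatorname*{ess\,sup}_{t\leq T,\ y\in\R^d}e^{-A|y-x|}|g(t,y)|,\qquad [g]_T=\sup_xe^{-a|x|}\|g^*(x)\|_p .
\]
We write $[g]$ when $g$ does not depend on time. Covering $\R^d$ by unit balls and using $A>a$, we see that
\begin{equation}\label{eq:equiv}
[g]_T\ \text{ is comparable to }\ \sup_xe^{-a|x|}\Big\|\operatorname*{ess\,sup}_{t\leq T,\,|y-x|\leq1}|g(t,y)|\Big\|_p .
\end{equation}
For $T\leq1$ we also have $[Pu_0]_T\leq C[u_0]$ and $[\G b]_T\leq CT[b]_T$.

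\section{A Kato inequality for rough noise}\label{S:Kato}

It\^o's formula cannot be applied directly to solutions of \eqref{eq:SPDE}, because $\Lambda$ may be singular. The next lemma replaces it. The jumps in its statement will be used in Lemma \ref{L:drift}.

\begin{lemma}\label{L:Kato}
Let $b\in\LL^1$ and $g\in\LL^2$. For $i\geq0$ let $\tau_i\leq T$ be stopping times and $\xi_i$ be $\F_{\tau_i}$-measurable random functions with $\sum_i\E\int\rho(\tau_i,x)|\xi_i(x)|dx<\infty$. Put
\[
w(t)=\sum_i\one_{\{t>\tau_i\}}P_{t-\tau_i}\xi_i+\G b(t)+\I g(t).
\]
Let $\psi\geq0$ be smooth and compactly supported in $[0,T]\times\R^d$, with $\psi(T,\cdot)=0$. If $|g|\leq L|w|$ a.e.\ on $\{\psi>0\}$, then
\begin{equation}\label{eq:Kato}
-\E\iint w^+\big(\partial_t\psi+\tfrac12\Delta\psi\big)\leq\sum_i\E\int\psi(\tau_i,x)\xi_i^+dx+\E\iint\psi\big(b\one_{\{w>0\}}+b^+\one_{\{w=0\}}\big).
\end{equation}
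\end{lemma}

\begin{proof}
We approximate $w$ by solutions of equations with bounded drift and finite-dimensional noise.

\emph{Step 1: the drift.} Let $a_n(t)=n\sum_i\one_{(\tau_i,\tau_i+1/n]}(t)P_{t-\tau_i}\xi_i$. Then $a_n\in\LL^1$ and
\[
\G a_n(t)=\sum_i\min\{1,n(t-\tau_i)^+\}P_{t-\tau_i}\xi_i .
\]
Choose bounded predictable $b_n$ with $\|b_n-a_n-b\|_{\LL^1}\leq1/n$. By dominated convergence and \eqref{eq:Lq}, $\G b_n\to w-\I g$ in $\LL^1$. Since $\psi\leq C\rho$, we have $P_{t-\tau_i}\psi(t)\leq C\rho(\tau_i)$ for $t\geq\tau_i$. Dominated convergence therefore also gives
\begin{equation}\label{eq:an}
\limsup_n\E\iint\psi a_n^+\leq\sum_i\E\int\psi(\tau_i,x)\xi_i^+dx.
\end{equation}

\emph{Step 2: the noise.} Take an orthonormal basis $(e_j)$ of $\HH$ consisting of Schwartz functions. The functions $q_j=\Lambda*e_j$ are bounded, and $W^j(t)=W(\one_{[0,t]}e_j)$ are independent Brownian motions. Let
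\[
\I_ng(t)=\sum_{j\leq n}\int_0^tP_{t-s}(q_jg(s))dW^j(s).
\]
This is $\I g$ with its integrand projected in $\HH$ onto the span of $e_1,\dots,e_n$. Hence $\I_n$ satisfies the bound in \eqref{eq:Lq}, and $\I_ng\to\I g$ in $\LL^2$.

Define a random function $S(r)=S(t,x,r)$ by
\[
S(r)=\frac gw\max\{-|w|,\min\{r,|w|\}\}\ \text{ on }\{\psi>0\},\qquad S(r)=g\ \text{ elsewhere},
\]
where $0/0=0$. It is $L$-Lipschitz in $r$, and it satisfies $|S|\leq|g|$ and $S(w)=g$. On $\{\psi>0\}$ we also have $|S(r)|\leq L|r|$.

For large $\lambda$, independent of $n$, the map $J\mapsto\I_nS(\G b_n+J)$ is a contraction with constant $1/2$ for the norm $\|e^{-\lambda t}\cdot\|_{\LL^2}$. Its fixed point $J_n$ satisfies
\[
\|J_n-\I g\|_{\LL^2}\leq C\|\I_nS(\G b_n+\I g)-\I g\|_{\LL^2}.
\]
The right side tends to zero, because $S(\G b_n+\I g)\to g$ in measure and is dominated by $|g|$. Thus $w_n:=\G b_n+J_n$ belongs to $\LL^2$ and tends to $w$ in $\LL^1$.

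\emph{Step 3: It\^o's formula.} In the sense of distributions in $x$,
\[
dw_n=(\tfrac12\Delta w_n+b_n)dt+\sum_{j\leq n}q_jS(w_n)dW^j,\qquad w_n(0)=0.
\]
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$, $\Theta'=1$ on $[\delta,\infty)$, and $\Theta''\leq2/\delta$. Convolve $w_n$ in space with a compactly supported mollifier, and apply It\^o's formula at each $x$ to $\psi\,\Theta(v)$, where $v$ is the mollified field. Use $\Theta'(v)\Delta v\leq\Delta\Theta(v)$, integrate in $x$, and take expectations. We can then remove the mollifier, because $w_n$, $b_n$ and $q_jS(w_n)$ belong to $\LL^2$. The result is
\[
-\E\iint\Theta(w_n)\big(\partial_t\psi+\tfrac12\Delta\psi\big)\leq\E\iint\psi\Big(\Theta'(w_n)b_n+\tfrac12\Theta''(w_n)S(w_n)^2\sum_{j\leq n}q_j^2\Big).
\]
On $\{\psi>0\}$ we have $\Theta''(w_n)S(w_n)^2\leq2L^2\delta$. Letting $\delta\to0$ gives
\[
-\E\iint w_n^+\big(\partial_t\psi+\tfrac12\Delta\psi\big)\leq\E\iint\psi\big(a_n^++b\one_{\{w_n>0\}}\big)+C/n.
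\]
Along a subsequence $w_n\to w$ a.e., and then $\limsup b\one_{\{w_n>0\}}\leq b\one_{\{w>0\}}+b^+\one_{\{w=0\}}$. Fatou's lemma and \eqref{eq:an} give \eqref{eq:Kato}.
\end{proof}

\begin{corollary}\label{C:comp}
Let $w=P\xi+\G b+\I g$, where $\xi\leq0$ is $\F_0$-measurable, $b$ and $g$ are predictable, and $\int\rho(0,x)|\xi|dx+\iint\rho(|b|+g^2)<\infty$ a.s. Suppose that, for a predictable $\beta\geq0$,
\[
|g|\leq L|w|,\qquad b\leq\kappa w+\beta\ \text{ on }\{w\geq0\}.
\]
Then, for every stopping time $\tau\leq T$,
\[
\|w^+\one_{(0,\tau]}\|_{\LL^1}\leq e^{(\kappa+1)T}\|\beta\one_{(0,\tau]}\|_{\LL^1}.
\]
In particular, $w\leq0$ a.e.\ if $\beta=0$.
\end{corollary}

\begin{proof}
Let $\tau_M$ be the minimum of $\tau$ and the first time $t$ at which $\int\rho(0,x)|\xi|dx+\int_0^t\!\int\rho(|b|+g^2)\geq M$. Multiply $b,g,\beta$ by $\one_{(0,\tau_M]}$, and $\xi$ by $\one_{\{\tau_M>0\}}$. This leaves $w$ unchanged on $(0,\tau_M]$, preserves the hypotheses, and makes Lemma \ref{L:Kato} applicable.

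Take $\psi=\theta(t)\rho(t,x)\chi(x/R)$, where $\theta(t)=e^{(\kappa+1)(T-t)}-1$ and $\chi$ is a cutoff equal to one near the origin. Since $\partial_t\rho+\frac12\Delta\rho=0$ and $|\nabla\rho|\leq C|x|\rho$, we can let $R\to\infty$ by dominated convergence. We get
\[
(\kappa+1)\E\iint(\theta+1)\rho w^+\leq\E\iint\theta\rho(\kappa w^++\beta).
\]
Rearrange and let $M\to\infty$.
\end{proof}

\section{A maximal inequality on unbounded domains}\label{S:max}

We use the following case of \cite[Theorem 1]{cvw}. If $M_1,\dots,M_N$ are real stochastic integrals against $W$ on $[0,T]$ and $p\geq1$, then
\begin{equation}\label{eq:cvw}
\Big\|\max_i|M_i(T)|\Big\|_p\leq10\sqrt{p+\log N}\,\Big\|\max_i\langle M_i\rangle_T^{1/2}\Big\|_p .
\end{equation}
Combining this inequality with chaining is also the approach of \cite{cvw}.

\begin{lemma}\label{L:max}
Assume \eqref{eq:F}. There are finite constants $\epsilon(T)$, tending to zero as $T\to0$, with the following property. If $g$ is predictable and $[g]_T<\infty$, then $\I g$ has a continuous version and $[\I g]_T\leq\epsilon(T)[g]_T$.
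\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and translation, it suffices to bound the supremum of $|\I g|$ over $Q=[0,T]\times\{|x|\leq1\}$ in $L^p(\Omega)$ by $\epsilon(T)\|g^*(0)\|_p$. The constants below stay bounded as $T\to0$.

Set $G(r,\cdot)=0$ for $r\leq0$. We claim that if $(t,x),(t',x')\in Q$ and $|t-t'|+|x-x'|\leq\delta\leq1$, then
\begin{equation}\label{eq:kernel}
\int_0^T\big\|e^{A|\cdot|}\,|G(t-s,x-\cdot)-G(t'-s,x'-\cdot)|\big\|_\HH^2ds\leq Ch(T\wedge\sqrt\delta).
\end{equation}
Indeed, for $0<r\leq T$ and $|x|\leq1$,
\[
e^{A|y|}\big(G+r|\partial_rG|+\sqrt r\,|\nabla G|\big)(r,x-y)\leq CG(2r,x-y).
\]
Suppose $t\leq t'$. Estimating the two kernels separately bounds the whole integral by $Ch(T)$, and the part with $s\geq t-\sqrt\delta$ by $Ch(2\sqrt\delta)$. For $s<t-\sqrt\delta$, integration along the segment from $(t,x)$ to $(t',x')$ bounds the integrand by $C\delta k(t-s)$. The claim follows because $h$ is concave.

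Choose increasing finite $R_n^{-2}$-nets $Q_n$ of $Q$ with $\log|Q_n|\leq C2^n$. Let $X_n$ be the largest increment of $\I g$ between two points of $Q_{n+1}$ at distance at most $3R_n^{-2}$. Since $|g(s,y)|\leq g^*(0)e^{A|y|}$, inequalities \eqref{eq:cvw} and \eqref{eq:kernel} give
\[
\|X_n\|_p\leq C2^{n/2}h(T\wedge R_n^{-1})^{1/2}\|g^*(0)\|_p .
\]
Similarly, $\|\max_{Q_0}|\I g|\|_p\leq Ch(T)^{1/2}\|g^*(0)\|_p$. These bounds are summable by Lemma \ref{L:F}.

We have $|\I g|\leq\max_{Q_0}|\I g|+\sum_nX_n$ on $\bigcup_nQ_n$. Moreover, for large $m$, increments between points of this set at distance at most $R_m^{-2}/2$ are bounded by $3\sum_{n\geq m}X_n$. Hence $\I g$ is uniformly continuous on this dense set, and \eqref{eq:kernel} shows that its continuous extension is a version of $\I g$. The stated bound holds with $\epsilon(T)=C\sum_n2^{n/2}h(T\wedge R_n^{-1})^{1/2}$, which tends to zero by dominated convergence.
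\end{proof}

\section{The approximating equations}\label{S:approx}

The function $\phi(r)=f(r)-\kappa r$ is non-increasing. Let $\phi_n$ be its piecewise linear interpolation on $n^{-1}\mathbb Z\cap[-n,n]$, extended by constants, and let $f_n(r)=\phi_n(r)+\kappa r$. Each $f_n$ is Lipschitz and satisfies \eqref{eq:half}, and $f_n\to f$ locally uniformly. Also $f_n(0)=f(0)$, so
\begin{equation}\label{eq:sign}
f_n(r)\sgn(r)\leq|f(0)|+\kappa|r|.
\end{equation}
We consider the equations
\begin{equation}\label{eq:un}
u_n=Pu_0+\G f_n(u_n)+\I\sigma(u_n).
\end{equation}
Throughout this section we assume \eqref{eq:F} and $[u_0]<\infty$. By Lemma \ref{L:max}, Picard iteration on successive short intervals gives a solution of \eqref{eq:un} that is continuous for $t>0$ and has $[u_n]_T<\infty$ for all $T$.

\begin{lemma}\label{L:sup}
For every $T$, $\sup_n[u_n]_T<\infty$.
\end{lemma}

\begin{proof}
First let $T\leq1$. Write $u_n=v+z$, where $v=\G f_n(u_n)$. Fix $x$ and $\omega$, and set
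\[
\bar v(t,y)=(1+z^*(x))\exp\big(\lambda t+A\sqrt{1+|y-x|^2}\big),\qquad\lambda=A^2+Ad+|f(0)|+2\kappa.
\]
Then $\bar v\geq1+|z|$ and $(\partial_t-\frac12\Delta)\bar v\geq(|f(0)|+2\kappa)\bar v$. Where $w:=v-\bar v\geq0$, we have $0<u_n\leq w+2\bar v$. There, \eqref{eq:sign} gives $f_n(u_n)-(\partial_t-\frac12\Delta)\bar v\leq\kappa w$. The deterministic case of Corollary \ref{C:comp} yields $v\leq\bar v$. In the same way, $-v\leq\bar v$.

Hence $u_n^*(x)\leq C(1+z^*(x))$, and Lemma \ref{L:max} gives
\[
[u_n]_T\leq C\big(1+[u_0]+\epsilon(T)(1+[u_n]_T)\big).
\]
The constant does not depend on $n$ or $u_0$. Choose $T$ with $C\epsilon(T)\leq1/2$, and repeat the estimate on successive intervals of that length.
\end{proof}

The next estimate replaces the growth condition on $f$.

\begin{lemma}\label{L:drift}
For every $T$ there is a constant $C$ such that, for all $n$ and $x_0$,
\[
\E\int_0^T\!\!\int_{|x-x_0|\leq1}|f_n(u_n(t,x))|dxdt\leq Ce^{a|x_0|}.
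\]
\end{lemma}

\begin{proof}
\emph{Step 1: a reference process.} Let $B=\{|x-x_0|\leq2\}$ and $\bar\sigma(r)=\sigma(\max\{-1,\min\{r,1\}\})$. In this step we use Lemma \ref{L:max} with $a=0$ and $p=2$. Starting from $\tau_0=0$, define $U_i$ by Picard iteration, and then $\tau_{i+1}$, through
\[
U_i=\I\big(\one_{(\tau_i,T]}\bar\sigma(U_i)\big),\qquad
\tau_{i+1}=T\wedge\inf\Big\{t\geq\tau_i:\max_{x\in B}|U_i(t,x)|\geq1\Big\}.
\]
The integrand is bounded by $C\one_{\{\tau_i<T\}}$, and $U_i$ vanishes on $\{\tau_i=T\}$. Lemma \ref{L:max} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:Ui}
\sup_x\E U_i^*(x)\leq C\,\Pro(\tau_i<T).
\end{equation}
Next apply Lemma \ref{L:max} to the noise shifted by $\tau_i$, multiplying the integrand by the indicator of an arbitrary event in $\F_{\tau_i}$. By Chebyshev's inequality there is $\delta>0$, independent of $i$ and $x_0$, such that
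\[
\Pro\big(\tau_{i+1}\geq(\tau_i+\delta)\wedge T\,\big|\,\F_{\tau_i}\big)\geq1/2.
\]
At most $T/\delta+1$ indices satisfy both $\tau_i<T$ and $\tau_{i+1}\geq(\tau_i+\delta)\wedge T$. Taking expectations, we obtain
\begin{equation}\label{eq:resets}
\sum_i\Pro(\tau_i<T)\leq2(T/\delta+1).
\end{equation}
In particular, $\tau_i=T$ eventually.

Put $U=U_i$ on $(\tau_i,\tau_{i+1}]$, and let $\xi_{i+1}=U_i(\tau_{i+1})$. The convolution $\I(\one_{(\tau_i,\tau_{i+1}]}\bar\sigma(U_i))$ equals $U_i$ up to time $\tau_{i+1}$, and follows the heat flow afterwards. Summing over $i$ gives
\[
U(t)=\I\bar\sigma(U)(t)-\sum_{i\geq1}\one_{\{t>\tau_i\}}P_{t-\tau_i}\xi_i .
\]
By \eqref{eq:Ui} and \eqref{eq:resets}, $\sup_x\sum_{i\geq1}\E|\xi_i(x)|\leq C$. On $B$ we have $|U|\leq1$, and hence $\bar\sigma(U)=\sigma(U)$.

\emph{Step 2: the Kato inequality.} The field $w=u_n-U$ has the form required in Lemma \ref{L:Kato}, with $\xi_0=u_0$, $b=f_n(u_n)$ and $g=\sigma(u_n)-\bar\sigma(U)$. On $B$ it satisfies $|g|\leq L|w|$.

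At points of $B$ where $|u_n|>1$, we have $\sgn w=\sgn u_n$. There \eqref{eq:sign} implies $b\sgn w\leq2|f(0)|+2\kappa|u_n|-|b|$. Where $|u_n|\leq1$, we have $|b|\leq C$. So throughout $B$,
\[
b\sgn w+|b|\one_{\{w=0\}}\leq C(1+|u_n|)-|b|.
\]
Take $\psi=(T-t)\chi(x-x_0)$, where $\chi\geq0$ is smooth, equals one on the unit ball, and vanishes for $|x|\geq2$. Adding \eqref{eq:Kato} for $w$ and for $-w$ gives
\[
\E\iint\psi|f_n(u_n)|\leq C\,\E\int_0^T\!\!\int_B(1+|u_n|)+C\sum_{i\geq0}\E\int_B|\xi_i|\leq Ce^{a|x_0|},
\]
where we used Lemma \ref{L:sup}. Replacing $T$ by $T+1$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:exist}

\begin{proof}[Proof of part 1]
Let $u$ and $v$ be mild solutions on $[0,T]$. Both satisfy \eqref{eq:class} with the smaller of their two values of $T'$. Corollary \ref{C:comp} applies to $w=u-v$ with $b=f(u)-f(v)$, $g=\sigma(u)-\sigma(v)$ and $\beta=0$. Hence $u\leq v$ a.e., and by symmetry $u=v$ a.e. The right sides of \eqref{eq:mild} for $u$ and $v$ then agree at each point where they are defined.
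\end{proof}

For existence, partition $\Omega$ into countably many $\F_0$-measurable events, on each of which $|u_0(x)|\leq Ne^{N|x|}$ with a fixed $N$. Solutions on these events can be pasted together. We may therefore assume \eqref{eq:u0} in part 2, and that $|u_0(x)|\leq Ce^{a|x|}$ with deterministic $C$ and $a$ in part 3.

\begin{proof}[Proof of part 2]
Let $u_n$ solve \eqref{eq:un}. Fix $R,N,n,m$. Let $\tau$ be the minimum of $T$ and the first time that $\max_{|x|\leq R}(|u_n|\vee|u_m|)$ exceeds $N$. Lemma \ref{L:sup} gives $\Pro(\tau<T)\leq C_R/N$. Apply Corollary \ref{C:comp} to $\pm(u_n-u_m)$ with
\[
\beta=|f_n(u_m)-f_m(u_m)|\one_{\{|x|\leq R\}}+\big(|f_n(u_n)|+|f_m(u_m)|\big)\one_{\{|x|>R\}}.
\]
By Lemma \ref{L:drift} and the Gaussian decay of $\rho$,
\[
\|(u_n-u_m)\one_{(0,\tau]}\|_{\LL^1}\leq C\sup_{|r|\leq N}|f_n(r)-f_m(r)|+Ce^{-R}.
\]
Let $n,m\to\infty$, then $N\to\infty$, and then $R\to\infty$. This shows that $(u_n)$ is Cauchy in the measure $\rho\,dxdtd\Pro$. A diagonal subsequence converges a.e., for all $T$, to a predictable field $\tilde u$. By Fatou's lemma, $\tilde u$ and $f(\tilde u)$ inherit the bounds of Lemmas \ref{L:sup} and \ref{L:drift}.

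Fix $(t,x)$ with $0<t\leq T$. The variables $\Gamma_n=u_n^*(0)\vee\tilde u^*(0)$ are bounded in $L^2(\Omega)$. Dominated convergence on the events $\{\Gamma_n\leq N\}$ shows that, for each $R$, both
\[
\int_0^tk(t-s)P_{t-s}|u_n-\tilde u|^2(x)ds\quad\text{and}\quad\int_0^t\!\int_{|y|\leq R}G(t-s,x-y)|f_n(u_n)-f(\tilde u)|dyds
\]
tend to zero in probability. By Lemma \ref{L:drift}, the part of the second integral over $|y|>R$ has expectation tending to zero as $R\to\infty$, uniformly in $n$. In view of \eqref{eq:key}, $u_n(t,x)$ therefore converges in probability to
\[
u(t,x):=P_tu_0(x)+\G f(\tilde u)(t,x)+\I\sigma(\tilde u)(t,x).
\]
Thus $u=\tilde u$ a.e., and $u$ satisfies \eqref{eq:class} and solves \eqref{eq:mild} at every point.

The stochastic term is continuous by Lemma \ref{L:max}. The drift term is continuous because, almost surely, $f(\tilde u)$ is locally essentially bounded and $\iint e^{-A|y|}|f(\tilde u)|<\infty$. Hence $u$ is continuous for $t>0$, and \eqref{eq:bounds} follows.
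\end{proof}

\begin{proof}[Proof of part 3]
We have $|f_n(r)|\leq C(1+|r|^\nu)$ uniformly in $n$. By \eqref{eq:BDG}, the Picard iteration of \cite{dalang} applies to equations with predictable Lipschitz coefficients in each of the norms $\sup_{t\leq T,x}e^{-a'|x|}\|g(t,x)\|_p$. The resulting bounds depend only on the Lipschitz constants and on the norms of the initial value and of the coefficients at zero. In this way we solve \eqref{eq:un}, and also $U=Pu_0+\I\sigma(U)$. The latter satisfies $\|U(t,x)\|_p\leq C_pe^{a|x|}$.

Let $w=u_n-U$, and write $\sigma(u_n)-\sigma(U)=cw$ with $c$ predictable and $|c|\leq L$. Solve the linear equation
\[
Y=\G\big(|f_n(U)|+\kappa Y\big)+\I(cY).
\]
Then $\|Y(t,x)\|_p\leq C_pe^{\nu a|x|}$ uniformly in $n$. Corollary \ref{C:comp}, applied to $-Y$, shows that $Y\geq0$. On $\{w\geq Y\}$ we thus have $u_n\geq U$, and so
\[
f_n(u_n)-|f_n(U)|-\kappa Y\leq\kappa(w-Y).
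\]
The corollary, applied to $w-Y$, gives $w\leq Y$. Similarly $-w\leq Y$. Hence, for every $p$, uniformly in $n$ and for a.e.\ $(t,x)$,
\begin{equation}\label{eq:moments}
\|u_n(t,x)\|_p\leq C_pe^{\nu a|x|}.
\end{equation}

Now apply Corollary \ref{C:comp} to $\pm(u_n-u_m)$ with
\[
\beta=|f_n(u_m)-f_m(u_m)|\leq\sup_{|r|\leq N}|f_n(r)-f_m(r)|+\frac CN|u_m|^{\nu+1},\qquad N\geq1.
\]
By \eqref{eq:moments}, $(u_n)$ is Cauchy in $\LL^1$. Let $\tilde u$ be the a.e.\ limit of a subsequence. For each $(t,x)$, \eqref{eq:moments} makes $|u_n-\tilde u|^2$ and $|f_n(u_n)-f(\tilde u)|$ uniformly integrable for the finite measure $(1+k(t-s))G(t-s,x-y)dydsd\Pro$. We can therefore pass to the limit in \eqref{eq:un} at every $(t,x)$, as in part 2. When $a=0$, the moment bound follows from \eqref{eq:moments} and Fatou's lemma, and it extends to every $(t,x)$ by \eqref{eq:mild} and \eqref{eq:BDG}.
\end{proof}

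\section{Proofs of Theorems \ref{T:noise} and \ref{T:drift}}\label{S:non}

In this section $B$ is a Brownian motion in $\R^d$, started at zero and independent of $W$. Expectation over $B$ alone is written $\E_B$.

\subsection{Necessity of the condition on the noise}

A steep drift acts like an obstacle, and obstacle problems are classically solved by optimal stopping. We show that the value of the relevant stopping problem is infinite when \eqref{eq:F} fails.

We use two standard Gaussian inequalities \cite{lt,bog}. Sudakov's inequality says that a centered Gaussian vector $(X_1,\dots,X_N)$ with $\|X_i-X_j\|_2\geq\epsilon$ for $i\neq j$ satisfies $\E\max X_i\geq c_0\epsilon\sqrt{\log N}$, with $c_0>0$ universal. The Poincar\'e inequality says that a Gaussian functional which is $K$-Lipschitz along Cameron--Martin directions has variance at most $K^2$.

Let $Z=\I1$. Given $\delta>0$, define
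\[
\Phi_0=Z,\qquad\Phi_{j+1}(t)=\max\{Z(t),P_\delta\Phi_j(t-\delta)\}\quad\text{for }t\geq(j+1)\delta.
\]
A Cameron--Martin shift of norm one changes $Z$ by at most $h(T)^{1/2}$ on $[0,T]\times\R^d$. The same is then true of each $\Phi_j$, so
\begin{equation}\label{eq:var}
\operatorname{Var}\Phi_j(t,x)\leq h(T)\qquad\text{for }t\leq T.
\end{equation}

\begin{lemma}\label{L:stop}
If \eqref{eq:F} fails, then for each integer $M\geq1$ there are $\delta>0$ and an integer $J$ such that $J\delta\leq1/M$ and $\E\Phi_J(t,x)\geq2M$ for all $t\geq J\delta$ and all $x$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the part of $Z$ obtained by projecting its integrand in $\HH$ onto the frequencies $R_n\leq|\xi|<R_{n+1}$. The $Z_n$ are independent centered Gaussian fields, and $\E Z_n(t,x)^2\leq s_n^2$. For $t'=t+r\geq t$, the variance of $Z_n(t',x')-Z_n(t,x)$ is the integral over these frequencies of
\[
1-e^{-r|\xi|^2}+\big(1-e^{-t|\xi|^2}\big)\big|1-e^{-r|\xi|^2/2+i\xi\cdot(x-x')}\big|^2
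\]
against $|\xi|^{-2}\mu(d\xi)$. Consequently,
\begin{align}
\E|Z_n(t',x')-Z_n(t,x)|^2&\geq s_n^2/2\qquad\text{if }r\geq R_n^{-2},\label{eq:lower}\\
\E|Z_n(t',x')-Z_n(t,x)|^2&\leq Cs_n^2R_n^4\big(r+|x-x'|^2\big).\label{eq:upper}
\end{align}

Since \eqref{eq:F} fails, we can choose a finite set $F$ of indices with $s_n>0$, all congruent modulo 3, such that both $\min F$ and $\sum_{n\in F}2^{n/2}s_n$ are as large as we wish. Put $\delta=R_{\max F}^{-2}$ and $J\delta=\sum_{n\in F}1/R_n$. Then $J$ is an integer, and $J\delta\leq1/M$ when $\min F$ is large.

Fix $t\geq J\delta$ and $x$, and let $X_r=(t-r,x+B_r)$. We define a time $\tau$ through one stage for each $n\in F$, taken in increasing order. Stage $n$ begins at the time $r$ when the previous stage ends, and the first stage begins at zero. It inspects the times $r_i=r+iR_n^{-2}$ for $1\leq i\leq R_n$. It ends at the first of these with
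\[
Z_n(X_{r_i})\geq\theta_n:=c\,2^{n/2}s_n,
\]
or at the last one if there is none. Here $c>0$ is a small universal constant. Let $\tau$ be the end of the final stage.

For fixed $W$, $\tau$ is a stopping time for $B$ with values in $\{0,\delta,\dots,J\delta\}$. Also, $\Phi_{J-j}(X_{j\delta})$ is a supermartingale in $j$ that dominates $Z(X_{j\delta})$. Therefore
\begin{equation}\label{eq:snell}
\E\Phi_J(t,x)\geq\E Z(X_\tau)=\sum_{n\in F}\E Z_n(X_\tau).
\end{equation}
The equality holds because $Z-\sum_{n\in F}Z_n$ is centered and independent of $(B,\tau)$.

Fix $n\in F$, and condition on $B$ and on $(Z_m)_{m\neq n}$. The points $X_{r_i}$ are then determined. By \eqref{eq:lower} and Sudakov's inequality, $\max_iZ_n(X_{r_i})$ has mean at least $2\theta_n$ if $c$ is small enough. Its variance is at most $s_n^2$. For large $n$ it therefore exceeds $\theta_n$ with probability at least $1/2$. Hence the value of $Z_n$ at the end of stage $n$ has mean at least $\theta_n/2-s_n$.

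It remains to control the effect of the later stages on $Z_n$. Let $r_i'$ be the value that $\tau$ would take if stage $n$ ended at $r_i$. It does not depend on $Z_n$, and
\[
0\leq r_i'-r_i\leq2/R_{n+3}=2R_n^{-8}.
\]
Given the other fields, $r_i$ and $r_i'$ are stopping times for $B$, so $\E|B_{r_i'}-B_{r_i}|^2\leq2dR_n^{-8}$. By \eqref{eq:upper},
\[
\sum_{i\leq R_n}\E|Z_n(X_{r_i'})-Z_n(X_{r_i})|\leq Cs_n/R_n.
\]
Thus $\E Z_n(X_\tau)\geq\theta_n/2-Cs_n\geq\theta_n/4$ when $\min F$ is large. The lemma follows from \eqref{eq:snell} and the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:noise}]
Let $\delta_M$ and $J_M$ be given by Lemma \ref{L:stop}. Choose a smooth non-decreasing function $g\geq0$ such that
\[
g(r)\geq(J_M+1)(r-M)^+\qquad\text{for all integers }M\geq1.
\]
This is possible because only finitely many of the right sides are nonzero on any bounded set. Let $f=-g$.

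Suppose that $u$ is a mild solution on $[0,T]$. Then $u=Z-V$ with $V=\G g(u)\geq0$, and $D:=\iint\rho\,g(u)$ is a.s.\ finite. Fix $M\geq2/T$, and write $\delta=\delta_M$, $J=J_M$ and $v=(u-M)^+$. We have $Z\leq V+M+v$ and $P_\delta V(t-\delta)\leq V(t)$. By induction on $j$,
\[
\Phi_j(t)\leq V(t)+M+\sum_{i=0}^jP_{i\delta}v(t-i\delta)\qquad\text{a.e.}
\]
Take $j=J$ and integrate against $\rho$ over $[T/2,T]\times\R^d$. Since $\int\rho(t,x)V(t,x)dx\leq D$ and $(J+1)\iint\rho v\leq D$, we obtain
\[
\int_{T/2}^T\int_{\R^d}\rho\,\Phi_J\,dxdt-\frac{TM}2\leq\Big(1+\frac T2\Big)D.
\]
The left side has mean at least $TM/2$ by Lemma \ref{L:stop}. Its variance is bounded independently of $M$ by \eqref{eq:var}. Letting $M\to\infty$ shows that $D=\infty$ a.s., which is a contradiction.
\end{proof}

\subsection{Necessity of the condition on the drift}

Here the noise moves mass to levels where the drift removes it at an unbounded rate, so that the initial condition is lost at once. A deterministic analogue is the non-existence theorem of Brezis and Friedman for measure initial data \cite{bf}.

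\begin{proof}[Proof of Theorem \ref{T:drift}]
Replacing $u$ by $-u$ if necessary, we may assume that \eqref{eq:fast} holds as $r\to+\infty$. We take $u_0=1$. Since $f(r)\leq f(0)+\kappa r$ for $r\geq0$, there are $r_j\geq e$ such that
\[
f(r_j)-\kappa r_j\leq-m_j,\qquad m_j:=\exp\big(j^3(\log r_j)^\gamma\big).
\]

\emph{Step 1: the noise.} Let $\ell_j=1/m_j$. Put $\alpha_j=j^{-2}$ if $d\geq3$, and $\alpha_j=j^{-2}/\log m_j$ if $d=2$. Define the finite, nonnegative definite measure
\[
\Lambda(dx)=\sum_{j\geq1}\alpha_j\ell_j^{-2}e^{-|x|^2/2\ell_j^2}dx.
\]
Then
\begin{equation}\label{eq:k}
k(r)=\sum_j\alpha_j\ell_j^{-2}(1+r/\ell_j^2)^{-d/2},
\end{equation}
so $h(1)\leq C\sum j^{-2}$ and Assumption \ref{A:noise} holds. Suppose that a mild solution $u$ exists on $[0,T]$. We may assume $T\leq1$.

\emph{Step 2: comparison with Lipschitz equations.} Let
\[
\zeta_j(r)=m_j\min\{(r-r_j)^+,1\},\qquad F_j(r)=|f(0)|+\kappa r-\zeta_j(r).
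\]
For $r\geq0$ we have $F_j(r)\geq f(r)$ and $F_j(r)\geq-m_jr$. Let $Y_j$ solve $Y_j=1+\G F_j(Y_j)+\I Y_j$. By \cite{dalang}, it is $L^2(\Omega)$-continuous and the law of $Y_j(t,x)$ does not depend on $x$.

Corollary \ref{C:comp} shows that $0\leq Y_j\leq\bar Y$, where $\bar Y$ solves the same equation with $\zeta_j$ deleted. Hence $\|Y_j(t,x)\|_2\leq C$ uniformly in $j$, $x$ and $t\leq T$. Taking expectations in the equation for $Y_j$ gives
\begin{equation}\label{eq:budget}
m_j\int_0^T\Pro\big(Y_j(t,0)>2r_j\big)dt\leq\int_0^T\E\zeta_j(Y_j(t,0))dt\leq C.
\end{equation}

On $\{u\geq Y_j\}$ we have $f(u)-F_j(Y_j)\leq f(u)-f(Y_j)\leq\kappa(u-Y_j)$. So Corollary \ref{C:comp} also gives $u\leq Y_j$ a.e. By stopping and the stochastic Fubini theorem, for a.e.\ $t$,
\[
\int\rho(t,x)u(t,x)dx=1+\int_0^t\!\int\rho f(u)\,dyds+\int_0^t\!\int\rho u\,W(dyds).
\]
The right side tends to one a.s.\ as $t\to0$. By Fatou's lemma, its positive part has expectation at least $1/2$ on some interval $[0,t_0]$ with $0<t_0\leq T$. It follows that
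\begin{equation}\label{eq:mass}
\E Y_j(t,x)\geq1/2\qquad\text{for all }j,\ x\text{ and }t\leq t_0.
\end{equation}

\emph{Step 3: a lower bound on the tail.} Fix a large $j$ and $t\in[t_0/2,t_0]$. Write $\ell=\ell_j$, $Y=Y_j$ and $S=\log(8er_j)$. In Step 4 we construct a number $\delta\leq\ell$ and a deterministic function $\eta$ on $[t-\delta,t]\times\R^d$ such that $V(s,\cdot)=\Lambda*\eta(s,\cdot)$ is bounded and
\begin{equation}\label{eq:eta}
\E_B\exp\Big(\int_0^\delta V(t-r,B_r)dr\Big)\geq e^S,\qquad
\mathcal E:=\int_{t-\delta}^t\|\eta(s)\|_\HH^2ds\leq Cj^2(\log r_j)^\gamma.
\end{equation}
Let $D=\exp(\int_{t-\delta}^t\int\eta\,dW-\mathcal E/2)$, and put $q(s,y)=\E[DY(s,y)]$. By Girsanov's theorem, $q$ is a bounded mild solution on $[t-\delta,t]$ of
\[
\partial_sq=\tfrac12\Delta q+Vq+\E[DF_j(Y)].
\]
The last term is at least $-m_jq$, and $q(t-\delta,\cdot)\geq1/2$ by \eqref{eq:mass}. Since $m_j\delta\leq1$, the Feynman--Kac formula gives $q(t,0)\geq\frac12e^{S-1}=4r_j$. As $\E D=1$ and $\E D^4=e^{6\mathcal E}$, H\"older's inequality yields
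\[
2r_j\leq\E\big[DY(t,0)\one_{\{Y(t,0)>2r_j\}}\big]\leq Ce^{3\mathcal E/2}\,\Pro\big(Y(t,0)>2r_j\big)^{1/4}.
\]
Therefore, uniformly in $t\in[t_0/2,t_0]$,
\[
m_j\Pro\big(Y_j(t,0)>2r_j\big)\geq c\exp\big((j^3-Cj^2)(\log r_j)^\gamma\big)\longrightarrow\infty.
\]
This contradicts \eqref{eq:budget}.

\emph{Step 4: construction of $\eta$.} Suppose first that $d\geq3$. Take $\delta=S\ell^2$, which is at most $\ell$ for large $j$, and $\eta(s,y)=\theta G(\ell^2,y)$ with $\theta>0$ to be chosen. For $|y|\leq\ell$ we have $G(\ell^2,y-z)\geq c_1G(\ell^2/2,z)$, where $c_1>0$ depends only on $d$. Hence $V\geq c_1\theta k(\ell^2)$ on this ball. Brownian motion stays in the ball for time $S\ell^2$ with probability at least $e^{-C_1S}$, where $C_1$ depends only on $d$. Choose $\theta$ so that $c_1\theta k(\ell^2)=(C_1+1)\ell^{-2}$. Then the first inequality in \eqref{eq:eta} holds. By \eqref{eq:k},
\[
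\mathcal E=S\ell^2\theta^2k(2\ell^2)\leq\frac{CS}{\ell^2k(\ell^2)}\leq Cj^2S,
\]
which is the second inequality.

Suppose next that $d=2$. Take $\delta=\ell$ and $\eta(t-r,y)=\theta G(r+\ell^2,y)$. Then $\E_BV(t-r,B_r)=\theta k(2r+\ell^2)$. By \eqref{eq:k},
\[
I:=\int_0^\ell k(2r+\ell^2)dr\geq\frac{\alpha_j}2\log(1+1/\ell)\geq\frac1{2j^2}.
\]
Choose $\theta=S/I$. Jensen's inequality gives the first inequality in \eqref{eq:eta}, and $\mathcal E\leq\theta^2I\leq2j^2S^2$ gives the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{at} E. Ashkarian and S. Tindel, \emph{Invariant measures for stochastic heat equations with dissipative drift in the whole space}, arXiv:2611.32422 (2026).
\bibitem{bog} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{bf} H. Brezis and A. Friedman, \emph{Nonlinear parabolic equations involving measures as initial conditions}, J. Math. Pures Appl. 62 (1983).
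\bibitem{bs} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).
\bibitem{bp} Z. Brze\'zniak and S. Peszat, \emph{Space-time continuous solutions to SPDE's driven by a homogeneous Wiener process}, Studia Math. 137 (1999).
\bibitem{cerrai} S. Cerrai, \emph{Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term}, Probab. Theory Related Fields 125 (2003).
\bibitem{ch19} L. Chen and J. Huang, \emph{Comparison principle for stochastic heat equation on $\R^d$}, Ann. Probab. 47 (2019).
\bibitem{ch23} L. Chen and J. Huang, \emph{Superlinear stochastic heat equation on $\R^d$}, Proc. Amer. Math. Soc. 151 (2023).
\bibitem{cvw} S. Cox and J. van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615 (2024).
\bibitem{dalang} R. C. Dalang, \emph{Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab. 4 (1999).
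\bibitem{dp} C. Donati-Martin and E. Pardoux, \emph{White noise driven SPDEs with reflection}, Probab. Theory Related Fields 95 (1993).
\bibitem{iwata} K. Iwata, \emph{An infinite dimensional stochastic differential equation with state space $C(\R)$}, Probab. Theory Related Fields 74 (1987).
\bibitem{kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972).
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{mz} R. Manthey and T. Zausinger, \emph{Stochastic evolution equations in $L^{2\nu}_\rho$}, Stochastics Stochastics Rep. 66 (1999).
\bibitem{ms} C. Marinelli and L. Scarpa, \emph{A variational approach to dissipative SPDEs with singular drift}, Ann. Probab. 46 (2018).
\bibitem{salins} M. Salins, \emph{Existence and uniqueness for the mild solution of the stochastic heat equation with non-Lipschitz drift on an unbounded spatial domain}, Stoch. Partial Differ. Equ. Anal. Comput. 9 (2021); arXiv:2002.02016.
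\bibitem{salins2} M. Salins, \emph{Existence and uniqueness of global solutions to the stochastic heat equation with super-linear drift on an unbounded spatial domain}, arXiv:2106.13221 (2021).
\bibitem{st} M. Salins and S. Tindel, \emph{Regularity of the law of solutions to the stochastic heat equation with non-Lipschitz reaction term}, arXiv:2302.10678 (2023).
\bibitem{szz} S. Shang, J. Zhai and T. Zhang, \emph{Ergodicity of stochastic reaction-diffusion equations on unbounded domains driven by space-time white noise}, arXiv:2606.26619 (2026).
\bibitem{sz} S. Shang and T. Zhang, \emph{Global well-posedness to stochastic reaction-diffusion equations on the real line $\R$ with superlinear drifts driven by multiplicative space-time white noise}, arXiv:2106.02879 (2021).
\bibitem{walsh} J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986.
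\end{thebibliography}

\end{document}
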